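\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Aff{\mathbb{A}}
\def\Pee{\mathbb{P}}
\def\WP{\mathcal{WP}}
\def\scrO{\mathcal{O}}
\def\spcheck{^{\vee}}
\def\frak{\mathfrak}
\def\reg{_{\mathrm{reg}}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Lie{\operatorname{Lie}}

\title{The Parabolic Construction Over Singular Cubics and Fibrations:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected complex group of rank $r$, with maximal
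torus $H$, simple roots $\Delta$, Weyl group $W$ and coroot lattice $\Lambda$.
Let $g_1,\dots,g_r$ be the coefficients of the coroot of the highest root with
respect to the simple coroots, and put $g_0=1$. Let $d_1,\dots,d_r$ be the
Casimir weights, that is, the degrees of the basic $W$-invariants on $\frak h$.
For an elliptic curve $C$, the moduli space of semistable $G$-bundles is
$(C\otimes\Lambda)/W$, which by Looijenga's theorem \cite{Loo} is a weighted
projective space with weights $g_i$. Friedman and Morgan obtained this space
from bundles with parabolic structure group in \cite{FMII}, and in
\cite{FMIII} they extended their construction to singular cubics and to
families. The purpose of this paper is to give a short and complete proof of
that extension.

We first describe the construction. A \textsl{Weierstrass cubic} is an integral
projective curve $C$ of arithmetic genus one with a marked smooth point $p_0$.
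A \textsl{Weierstrass fibration} $\pi\colon Z\to B$ is a flat proper family of
such curves, the marked points forming a section $\sigma$. We write $Z\reg$ for
the group scheme of smooth points of $\pi$ and put
$\mathcal L=\pi_*\omega_{Z/B}$, so that $\sigma$ has normal bundle
$\mathcal L^{-1}$. All schemes are of finite type over $\Cee$.

Fix a \textsl{special root}: a long root $\alpha\in\Delta$ such that every
component of $\Delta-\{\alpha\}$ has type $A$ and is joined to $\alpha$ at one
end. Let $P=LU$ be the corresponding maximal parabolic subgroup, and grade
$\frak u=\Lie U=\bigoplus_{k\geq1}\frak u^k$ by the coefficient of $\alpha$.
An $L$-bundle amounts to a tuple of vector bundles with a common determinant.
Taking them to be stable with determinant $\scrO_C(-p_0)$ defines an
$L$-bundle $\eta_0$ on $C$. The pointed set $H^1(C;U(\eta_0))$ classifies
$P$-bundles $\xi_P$ equipped with an isomorphism $\xi_P/U\cong\eta_0$, and each
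of these induces a $G$-bundle $\xi$. The center $Z(L)$ acts on this set through
the character $\alpha\colon Z(L)\to\Cee^*$. The following statement is announced
in the introduction of \cite{FMIII} and proved in Section~4 there.

\begin{main}
Let $\pi\colon Z\to B$ be a Weierstrass fibration. If $G$ has type $E_8$,
assume that no fiber is cuspidal.
\begin{enumerate}
\item[\rm (i)] The quotients $(H^1(C;U(\eta_0))-\{0\})/\Cee^*$ are the fibers
of a Zariski locally trivial bundle $\WP\to B$ of weighted projective spaces
with weights $g_0,\dots,g_r$, whose formation commutes with base change. Every
$G$-bundle $\xi$ given by a point of $\WP$ satisfies $h^0(\ad\xi)=r$.
\item[\rm (ii)] Let $\WP_0\subseteq\WP$ be obtained by removing, for each
singular $C$, the bundles which are nontrivial on the normalization of $C$.
Then $\WP_0$ is open, and for singular $C$ its fiber is an affine space
$\Aff^r$, complementary to a weighted hyperplane. The classifying map
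$$\Psi\colon\WP_0\to(Z\reg\otimes\Lambda)/W$$
is an isomorphism of schemes over $B$.
\item[\rm (iii)] For a cuspidal, respectively nodal, fiber, the gluing data of
the bundles in $\WP_0$ form a section of $\frak g\to\frak h/W$, respectively
of $G\to H/W$, consisting of regular elements.
\item[\rm (iv)] If $G$ does not have type $E_8$, then for a suitable ordering
of the $d_i$, $\WP$ is the weighted projective bundle of
$$\scrO_B\oplus\mathcal L^{-d_1}\oplus\cdots\oplus\mathcal L^{-d_r},$$
the summands having weights $1,g_1,\dots,g_r$.
\end{enumerate}
\end{main}

The main difficulty is the vanishing of $H^0(C;\frak u^k(\eta_0))$ for singular
$C$, where these bundles are usually unstable. In \cite{FMIII} it is
established by going through a table of twenty-four cases for both singular
curves. The hardest cases lead to linear systems as large as $30\times30$,
whose solution is not printed; a second argument, by induction over the moduli
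stack, covers some of them. Our observation is that, on the cuspidal curve,
sections can be written as polynomials on which the gluing acts by
differentiation. The largest system becomes the following question: if
$A(y,z)$ has degree at most two in $y$, when are $A$ and
$(\partial_y+\partial_z)^2A$ both divisible by $yz$? The first solution is
$$yz^4-4y^2z^3,$$
and $E_8$ is the only Dynkin diagram with arms long enough to accommodate it.
The other cases follow from positivity, $\frak{sl}_2$-theory and folding.
Semicontinuity then handles all other curves, apart from one bundle for $E_8$.

The remaining steps also become shorter. A normal form for \v Cech cocycles
gives representability, the universal family and both torus actions at once.
No conformal extensions of $G$ are needed. We map directly to
$(Z\reg\otimes\Lambda)/W$, whereas \cite{FMIII} first introduces a coarse
moduli space and then identifies it with this quotient. Finally, a dimension
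count replaces the differential criterion for regularity, so that the theorems
of Kostant \cite{Kostant} and Steinberg \cite{Steinberg} on regular elements
are not used. Like \cite{FMIII}, we take as known the case of a single smooth
curve and the classification of stable bundles of degree one; both are stated
in \S\ref{quoted}. We use no result of \cite{FMIII}, and do not discuss its
conformal bundles or its Sections 5--7.

Several ideas are taken over from earlier work. The descriptions of the stable
bundles by a Jordan block and by a cycle of lines, the use of a root $SL_2$ on
the normalization, the appeal to Zariski's main theorem, and the idea of
reading off the Casimir weights at the cusp are all in \cite{FMIII}. The
deformation argument of \S\ref{deform} adapts \cite[\S4.5]{FMII}, and the
spectral divisors of \S\ref{classify} come from \cite[\S1]{FMW}. Among related
results, Davis \cite{Davis} has reproved the theorem for smooth curves, and
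Wang \cite{Wang} has reproved Wirthm\"uller's theorem \cite{Wirt} on Jacobi
forms. I know of no other treatment of the parabolic construction on singular
fibers. By \cite{FMsec}, the sections in (iii) are conjugate to those of
Kostant and Steinberg. The linear problem (\ref{K}) below also computes part of
a coadjoint stabilizer for the centralizer of a long root vector. The special
role of $E_8$ in that setting is known from \cite{PPY, Yak, Joseph}, although
we shall not need those results.

Section 1 describes $\eta_0$ explicitly, and Section 2 proves the vanishing
theorem. In Section 3 we construct $\WP$ and prove (i). Section 4 contains the
proofs of (ii), (iii) and (iv).

\section{Bundles over Weierstrass cubics}

We denote by $\mathcal E\to\Aff^2$ the family $y^2z=x^3+a_4xz^2+a_6z^3$, with
the $\Cee^*$-action
$$\mu\cdot([x,y,z],a_4,a_6)=([\mu^2x,\mu^3y,z],\mu^4a_4,\mu^6a_6).$$
The only cuspidal fiber lies over the origin. For any Weierstrass fibration,
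let $B^*\to B$ be the $\Cee^*$-bundle of trivializations of $\mathcal L^{-1}$.
The Weierstrass equation defines an equivariant morphism $B^*\to\Aff^2$ and
identifies the pullbacks of $Z$ and $\mathcal E$ to $B^*$ equivariantly.

\subsection{The Levi factor and the stable bundle}\label{quoted}

Choose Chevalley generators $e_\beta,f_\beta$ for $\beta\in\Delta$, let
$\varpi_\beta$ be the fundamental weights, and put
$$X=\sum_{\beta\in\Delta-\{\alpha\}}f_\beta\in\Lie L.$$
Call the components of $\Delta-\{\alpha\}$ \textsl{arms}. To an arm
$\beta_1,\dots,\beta_{n-1}$, numbered outward from $\alpha$, attach the
$n$-dimensional $L$-module $V_n$ with lowest weight
$\varpi_\alpha-\varpi_{\beta_1}$. We identify $V_n$ with the polynomials of
degree less than $n$ in a variable $z$, where $z^j$ has weight
$\varpi_\alpha-\varpi_{\beta_1}+\beta_1+\cdots+\beta_j$, scaled so that $X$
acts as $d/dz$. Since $\alpha$ is long, $\beta_1(\alpha\spcheck)=-1$. Hence
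$\alpha\spcheck$ has weight $1$ on the constants and weight $0$ on the other
monomials, and $\det V_n=\varpi_\alpha$. (For $G=SL_2$, use one empty arm and
$V_1=\varpi_\alpha$.)

The modules $V_{n_i}$ attached to the arms identify $L$ with the subgroup of
$\prod_iGL(V_{n_i})$ on which all determinants agree. Indeed, the map is an
isomorphism on derived groups and on abelianizations.

Here are the two results that we quote. The degree of a torsion free sheaf on
$C$ is its Euler characteristic, and stability is tested on all subsheaves.

\begin{theorem}[{\cite[\S3]{FMW}}]\label{Wn}
On a Weierstrass cubic there is, up to isomorphism, exactly one stable vector
bundle $W_n$ of rank $n$ and determinant $\scrO_C(p_0)$. The bundle $W_{n+1}$
is the nonsplit extension of $W_n$ by $\scrO_C$.
\end{theorem}

Thus $\eta_0$ is defined by $V_{n_i}(\eta_0)=W_{n_i}\spcheck$. Stable bundles
are simple, so $\Aut\eta_0=Z(L)$.

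\begin{theorem}[{\cite[2.1.7, 3.3.1, \S4.5, 5.1.1]{FMII}}]\label{smooth}
Let $C$ be smooth. Then $H^0(C;\frak u^k(\eta_0))=0$, and
$h^1(C;\frak u^k(\eta_0))$ is the number of $i\geq0$ with $g_i=k$. Every
nonzero point of $H^1(C;U(\eta_0))$ gives a semistable bundle $\xi$ with
$h^0(\ad\xi)=r$. The resulting map from $(H^1(C;U(\eta_0))-\{0\})/\Cee^*$ to
the moduli space of semistable $G$-bundles is an isomorphism.
\end{theorem}

As usual, this moduli space is identified with $(C\otimes\Lambda)/W$ by
inducing $H$-bundles of degree zero \cite{FMI, Laszlo}.

On a fibration $Z\to B$, put $\mathcal W_1=\scrO_Z(\sigma)$, and let
$\mathcal W_{n+1}$ be the universal extension of $\mathcal W_n$ by the line
bundle $\pi^*(R^1\pi_*\mathcal W_n\spcheck)\spcheck$. Because
$H^0(C;W_n\spcheck)=0$, this extension is unique up to a unique isomorphism.
So $\mathcal W_n$ is functorial in the fibration, and it restricts to $W_n$ on
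each fiber. Locally on $B$ we may choose isomorphisms
$\det\mathcal W_{n_i}\cong\scrO_Z(\sigma)$. The $\mathcal W_{n_i}\spcheck$ then
define an $L$-bundle $\eta$, which we call a \textsl{local model} of $\eta_0$.

\begin{lemma}\label{models}
Any two local models are isomorphic \'etale locally on $B$. The automorphisms
of a local model are the $Z(L)$-valued functions on the base.
\end{lemma}
\begin{proof}
Multiplying the $i$th isomorphism by a unit is compensated by rescaling
$\mathcal W_{n_i}$ by an $n_i$th root of that unit. The second statement holds
because the traceless endomorphisms of $\mathcal W_n$ have no sections on any
fiber.
\end{proof}

\subsection{Bundles over singular curves}\label{gluing}

Let $C$ be singular, with normalization $\iota\colon\Pee^1\to C$. Choose a
coordinate $t$ with $p_0$ at infinity, such that $C$ is obtained by collapsing
to a point the subscheme $\Sigma$ given by $t^2=0$ (cusp) or $t(t-1)=0$ (node).
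By Milnor patching (\cite[\S2]{Milnor}, \cite[Th.~2.2]{Ferrand}), a vector
bundle on $C$ is the same as a vector bundle on $\Pee^1$ together with a descent
of its restriction to $\Sigma$ to that point. This is an exact tensor
equivalence, also valid after taking the product with a parameter scheme. It
therefore applies to principal bundles under any linear algebraic group $K$,
and to families of them.

In particular, if a $K$-bundle on $\Pee^1$ is trivialized over $\Aff^1$, its
descents to $C$ are parametrized by $K(\Sigma)/K$. Such a descent is a
\textsl{gluing datum} $\theta\in\Lie K$ (cusp) or $\theta\in K$ (node). The
local sections of an associated vector bundle on $C$ are the local sections
$s$ on $\Pee^1$ annihilated by
$$\delta(s)=s'(0)-\theta s(0)\quad\text{(cusp)},\qquad
\delta(s)=s(1)-\theta s(0)\quad\text{(node)}.$$

Let $\widetilde\eta$ be the $L$-bundle on $\Pee^1$ induced from
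$\scrO(-\infty)$ by the cocharacter $\alpha\spcheck$, with its evident
trivialization over $\Aff^1$. In an associated bundle, a weight $\lambda$
contributes the summand $\scrO(-\lambda(\alpha\spcheck))$. Let $w\in L$ act on
each $V_n$ by the following signed cycle of determinant one:
$$1\mapsto z\mapsto\cdots\mapsto z^{n-1}\mapsto(-1)^{n-1}.$$

\begin{lemma}\label{eta}
The bundle $\eta_0$ is obtained from $\widetilde\eta$ with gluing datum
$\theta=X$ if $C$ is cuspidal, and $\theta=w$ if $C$ is nodal.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the bundle on $C$ associated to $V_n$ by this gluing. It has
determinant $\scrO_C(-p_0)$, and $\iota^*\mathcal V=\scrO(-1)\oplus\scrO^{n-1}$.
By Theorem~\ref{Wn} it suffices to prove that $\mathcal V$ is stable.

Otherwise it has a subsheaf $\mathcal F$ of rank $m>0$ and degree at least
zero. Let $\widetilde{\mathcal F}\subseteq\iota^*\mathcal V$ be the subbundle
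with the same generic fiber. Then
$$0\leq\chi(\mathcal F)\leq\deg\widetilde{\mathcal F}+m-
\dim\delta(\iota_*\widetilde{\mathcal F}).$$
The local sections vanishing at $t=0$ already have an $m$-dimensional image
under $\delta$, so $\deg\widetilde{\mathcal F}\geq0$. This forces
$\widetilde{\mathcal F}=N\otimes\scrO$, where $N\subseteq V_n$ consists of
polynomials without constant term. The image of $\delta$ is now $N+\theta N$,
and the inequality gives $\theta N\subseteq N$. But repeated application of
$d/dz$, or of $w$, to a nonzero polynomial produces a nonzero constant term.
This is a contradiction.
\end{proof}

\section{Cohomology computations}

This section proves the vanishing theorem on which the construction rests.
Almost all of the work takes place on the cuspidal curve.

\subsection{Statement and first reductions}

\begin{theorem}\label{vanish}
Let $C$ be a Weierstrass cubic and let $k\geq1$. Then
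$H^0(C;\frak u^k(\eta_0))=0$, unless $G$ has type $E_8$, $C$ is cuspidal and
$k=1$. In that case the dimension is one.
\end{theorem}

Suppose first that $C$ is cuspidal. Let $\frak u^k_{\leq0}$ and
$\frak u^k_{<0}$ be the sums of the $\alpha\spcheck$-weight spaces of
$\frak u^k$ with weights $\leq0$ and $<0$. All weights are at least $-1$, since
$\alpha$ is long. A section of $\frak u^k(\widetilde\eta)$ therefore has the
form $F+tF'$ with $F\in\frak u^k_{\leq0}$ and $F'\in\frak u^k_{<0}$. By
Lemma~\ref{eta} it descends to $C$ exactly when $F'=[X,F]$. Hence
$H^0(C;\frak u^k(\eta_0))$ is isomorphic to
\begin{equation}\label{K}
K^k(\frak g)=\{F\in\frak u^k_{\leq0}:[X,F]\in\frak u^k_{<0}\}.
\end{equation}

\begin{lemma}\label{top}
If $\frak u^{k+1}=0$, then $K^k(\frak g)=0$.
\end{lemma}
\begin{proof}
Here $e_\alpha$ annihilates $\frak u^k$. By $\frak{sl}_2$-theory,
$\frak u^k_{<0}=0$ and $f_\alpha$ annihilates $\frak u^k_{\leq0}$. So an element
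of $K^k(\frak g)$ commutes with the principal nilpotent element $X+f_\alpha$.
By $\frak{sl}_2$-theory again, $\ad(X+f_\alpha)$ is injective on the sum of the
positive root spaces.
\end{proof}

If $\frak g$ is not simply laced, it is the fixed algebra of a diagram
automorphism of a simply laced algebra $\frak g'$:
$$B_n\subset D_{n+1},\qquad C_n\subset A_{2n-1},\qquad F_4\subset E_6,\qquad
G_2\subset D_4.$$
The Chevalley generators of $\frak g$ are the orbit sums of those of
$\frak g'$. The root $\alpha$ corresponds to a fixed special vertex, namely the
trivalent vertex or the middle vertex of $A_{2n-1}$. Thus the two algebras have
the same $X$ and $\alpha\spcheck$, and compatible gradings, so
$K^k(\frak g)\subseteq K^k(\frak g')$. Likewise
$$K^k(E_6)\subseteq K^k(E_7)\subseteq K^k(E_8),$$
because the additional $f_\beta$ commutes with the positive root vectors of the
smaller algebra.

Now $\frak u^2=0$ in type $A$, $\frak u^3=0$ in type $D$, and $\frak u^7=0$ in
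type $E_8$. In view of Lemma~\ref{top}, only two situations remain:
\begin{enumerate}
\item[(a)] $k=1$ in types $D$ and $E$, where $(n_1,n_2,n_3)=(2,b,c)$ with
$b\leq3$;
\item[(b)] $2\leq k\leq5$ in type $E_8$, where $(n_1,n_2,n_3)=(2,3,5)$.
\end{enumerate}

\subsection{The cuspidal case}

Let $k_i$ be the remainder of $k$ on division by $n_i$.

\begin{lemma}\label{module}
In cases {\rm (a)} and {\rm (b)},
$\frak u^k\cong\varpi_\alpha^{-1}\otimes\bigotimes_{i=1}^3\bigwedge^{k_i}V_{n_i}$.
\end{lemma}
\begin{proof}
Recall that $\frak u^1$ generates $\frak u$, and that each $\frak u^k$ is an
irreducible $L$-module \cite{ABS}. For $k=1$, both sides have lowest weight
$\alpha$. In general, $\frak u^k$ is a constituent of $(\frak u^1)^{\otimes k}$.
Its weights take only the values $0,\pm1$ on the coroots of $L$, so as a module
for $\prod SL_{n_i}$ it is a tensor product of exterior powers. The only
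constituent of $V_{n_i}^{\otimes k}$ which restricts to an exterior power is
$\bigwedge^{k_i}V_{n_i}\otimes\varpi_\alpha^{\lfloor k/n_i\rfloor}$. Finally,
$k-\sum_i\lfloor k/n_i\rfloor=1$ in cases (a) and (b).
\end{proof}

We may thus view $\frak u^k$ as a space of polynomials in three groups of
variables. The $i$th group has $k_i$ members; the polynomials are alternating
in these and have degree less than $n_i$ in each. The element $X$ acts as the
sum $D$ of all the partial derivatives. The $\alpha\spcheck$-weight of a
monomial is one less than the number of variables absent from it.

Since $2\leq k+1\leq6$, some $n=n_i$ divides $k+1$. We eliminate the
corresponding group of variables. Let $N$ be the tensor product of the other
two exterior powers, and let $I$ be the ideal generated by the product of their
variables.

\begin{lemma}\label{eliminate}
The space $K^k(\frak g)$ embeds in $\{A\in N\cap I^{n-1}:D^nA\in I\}$.
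\end{lemma}
\begin{proof}
For $0\leq j<n$, let $m_j\in\bigwedge^{n-1}V_n$ be the wedge of all monomials
except the one of degree $n-1-j$. Scale these so that $Dm_j=m_{j-1}$, where
$m_{-1}=0$. Then $m_{n-1}$ has $\alpha\spcheck$-weight $0$ and the other $m_j$
have weight $1$. If $F=\sum m_jF_j$ lies in $K^k(\frak g)$, with $F_j\in N$,
then (\ref{K}) gives
$$F_j\in I\ \text{ and }\ DF_j+F_{j+1}=0\quad(j\leq n-2),\qquad DF_{n-1}\in I.$$
So $A=F_0$ determines $F$, and $D^jA\in I$ for $j\leq n-2$ and for $j=n$. If a
variable divides $A$ exactly $j$ times, it does not divide $D^jA$. Hence
$A\in I^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish} for cuspidal $C$]
The conditions in Lemma~\ref{eliminate} are homogeneous, so we look for nonzero
homogeneous solutions $A$.

\smallskip
\noindent\textsl{Case} (a). Take $n=2$. Then $A$ is a polynomial in $y,z$,
divisible by $yz$, with $\deg_yA<b\leq3$ and $\deg_zA<c$. Write
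$$A=p\,yz^m+q\,y^2z^{m-1},\qquad m\geq1,$$
where $q=0$ if $m=1$. Since $D^2A|_{y=0}=2(mp+q)z^{m-1}$, we have $q=-mp$. Thus
$p$ and $q$ are both nonzero, $b=3$, and $2\leq m<c$. Normalize $p=1$. Then
$$D^2A|_{z=0}=\begin{cases}-6y,&m=2,\\-6y^2,&m=3,\\0,&m\geq4.\end{cases}$$
So a solution requires $b=3$ and $c\geq5$. This happens only for $E_8$, where
$A=yz^4-4y^2z^3$. Conversely, for this $A$, let $x$ be the variable of $V_2$ and
put $F=A-xDA$. Every monomial of $F$ involves at least two variables, and
$DF=-xD^2A$ is divisible by $xyz$. Hence $\dim K^1(E_8)=1$.

\smallskip
\noindent\textsl{Case} (b). We choose $n$ as follows.
$$\begin{array}{c|c|c|c}
k&n&N&N\cap I^{n-1}\\ \hline
2&3&\bigwedge^2V_5&\bigwedge^2\langle z^2,z^3,z^4\rangle\\
3&2&\bigwedge^3V_5&\bigwedge^3\langle z,z^2,z^3,z^4\rangle\\
4&5&V_3&0\\
5&3&V_2&0
\end{array}$$
Only $k=2,3$ need an argument. In both cases the wedges of monomials spanning
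$N\cap I^{n-1}$ have distinct degrees, so we may take $A$ to be one of them.
Record a wedge by its increasing list of exponents. The operator $D$ lowers one
exponent by one, in every way that keeps the exponents distinct and
nonnegative, and it does so with positive coefficients. No cancellation can
therefore occur in $D^nA$. For $k=2$, three steps lead from $23$, $24$, $34$ to
$02$, $03$, $04$ respectively. For $k=3$, two steps lead from $123$, $124$,
$134$, $234$ to $013$, $014$, $024$, $034$. In each case an exponent $0$
appears, so $D^nA\notin I$.
\end{proof}

\subsection{The smooth and nodal cases}

\begin{proof}[End of the proof of Theorem~\ref{vanish}]
The set of points of $\Aff^2$ at which $H^0(C;\frak u^k(\eta_0))\neq0$ is
closed, by semicontinuity applied to local models. It is also
$\Cee^*$-invariant, so it is empty unless it contains the origin. This leaves
only type $E_8$ with $k=1$, and by Theorem~\ref{smooth} we may assume that $C$
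is nodal.

Index the monomials of $V_2\otimes V_3\otimes V_5$ by $j\in\Zee/30\Zee$, the
exponents being the residues of $j$ modulo $2$, $3$ and $5$. Then $w$ sends the
$j$th monomial to the next one, up to sign. By Lemmas~\ref{eta}
and~\ref{module}, a section of $\frak u^1(\eta_0)$ is a collection of sections
$s_j$ of line bundles on $\Pee^1$ with $s_{j+1}(1)=\pm s_j(0)$. The $j$th line
bundle has degree $1-\#\{p\in\{2,3,5\}:p\mid j\}$. The indices with nonzero
degree, in cyclic order, are
$$\mathbf 0,1,\mathbf 6,7,\mathbf{10},11,\mathbf{12},13,\mathbf{15},17,
\mathbf{18},19,\mathbf{20},23,\mathbf{24},29.$$
The degree is negative at the boldface indices and is $1$ at the others. At a
boldface index $s_j=0$, and this vanishing spreads in both directions through
the components of degree zero. Because the two kinds of index alternate, it
reaches all such components. Each remaining $s_j$ is a section of $\scrO(1)$
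vanishing at both $0$ and $1$, so it is zero as well.
\end{proof}

\section{The parabolic construction in families}

From now on, cuspidal curves are excluded when $G$ has type $E_8$.

\subsection{A normal form for cocycles}

Suppose that $B=\Spec R$, that $Z$ is given by a Weierstrass equation over $R$,
and that $\eta$ is a local model on $Z$. By Theorem~\ref{vanish}, the module
$M^k=H^1(Z;\frak u^k(\eta))$ is projective and commutes with base change. Its
rank is minus the degree of $\frak u^k(\eta_0)$, which is the same for all
cubics. By Theorem~\ref{smooth}, the rank is the number of $i$ with $g_i=k$.

\begin{proposition}\label{normalform}
The functor $B'\mapsto H^1(Z\times_BB';U(\eta))$ on $B$-schemes is represented
by the total space $\mathcal A$ of the vector bundle $M=\bigoplus_kM^k$, with
$Z(L)$ acting on $M^k$ by $\alpha^k$. If $Z=\mathcal E$, and a torus $T$ acts on
$\eta$ covering an action on $\mathcal E$ through $\Cee^*$, then the
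identification can be chosen $T$-equivariant.
\end{proposition}
\begin{proof}
Cover $Z$ by the affine open sets $Z_1=\{z\neq0\}$ and $Z_2=\{y\neq0\}$, with
intersection $Z_{12}$. The \v Cech sequence
$$0\to\Gamma(Z_1;\frak u^k(\eta))\oplus\Gamma(Z_2;\frak u^k(\eta))\to
\Gamma(Z_{12};\frak u^k(\eta))\to M^k\to0$$
is exact by Theorem~\ref{vanish}, and it splits because $M^k$ is projective.
Choose a splitting for each $k$, and in the presence of $T$ replace it by its
$T$-invariant part. This gives a graded decomposition
$$\Gamma(Z_{12};\frak u(\eta))=\Gamma(Z_1;\frak u(\eta))\oplus M\oplus
\Gamma(Z_2;\frak u(\eta)),$$
which persists after any base change $R\to R'$.

Every section of $U(\eta)$ over $Z_{12}$ can now be written uniquely as
$$\exp(u_1)\exp(m)\exp(u_2),$$
with $u_1,m,u_2$ in the three summands. Indeed, the degree $k$ part of the
logarithm of this product is $u_1^k+m^k+u_2^k$ plus terms involving only lower
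degrees, so one solves by induction on $k$.

Torsors under $U(\eta)$ are trivial on affine schemes, since $U(\eta)$ is
filtered by vector bundles. Hence every torsor on $Z$ is given by the cocycle
$\exp(m)$ for a unique $m$, and it has no nontrivial automorphisms. The same
holds over every $R'$. The absence of automorphisms allows us to glue over
nonaffine $B'$. The map $m\mapsto\exp(m)$ commutes with $Z(L)$ and $T$.
\end{proof}

The quotient by $\Cee^*$ of the complement of the zero section in $\mathcal A$
is a bundle $\WP$ of weighted projective spaces with weights $g_0,\dots,g_r$.
The group $Z(L)$ acts trivially on $\WP$. By Lemma~\ref{models} and \'etale
descent of morphisms, the bundles obtained from any two local models are
therefore canonically isomorphic. They glue to a bundle $\WP\to B$ for an
arbitrary fibration, compatibly with base change and with isomorphisms of
fibrations. (The global bundle used in \cite{FMIII} is induced, locally on $B$,
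from a local model. So this is the weighted projective bundle considered
there.)

\subsection{Deformations}\label{deform}

Let $\mathcal A_C\cong\Aff^{r+1}$ be the fiber of $\mathcal A$ corresponding to
a cubic $C$.

\begin{lemma}\label{versal}
Let $v\in\mathcal A_C$ be nonzero, with associated bundles $\xi_P$ and $\xi$.
The Kodaira--Spencer map $T_v\mathcal A_C\to H^1(C;\ad\xi)$ is surjective and
annihilates the tangent line to the $\Cee^*$-orbit of $v$. In particular
$h^0(\ad\xi)\leq r$.
\end{lemma}
\begin{proof}
Since our torsors have no automorphisms, $\Aut\xi_P$ embeds in
$\Aut\eta_0=Z(L)$. Its image fixes $v$ and is therefore finite. So its Lie
algebra $H^0(C;\frak p(\xi_P))$ is zero. The Killing form identifies
$\frak g/\frak u$ with $\frak p^*$, and $\omega_C$ is trivial. Serre duality
gives $H^1(C;(\frak g/\frak u)(\xi_P))=0$. Hence the Kodaira--Spencer map
$$T_v\mathcal A_C=H^1(C;\frak u(\xi_P))\to H^1(C;\frak g(\xi_P))$$
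is onto. The action of $Z(L)$ changes only the isomorphism
$\xi_P/U\cong\eta_0$, so the orbit direction lies in the kernel. Finally
$h^0(\ad\xi)=h^1(\ad\xi)$, by Riemann--Roch.
\end{proof}

\subsection{Pulling back to the normalization}

Let $C$ be singular. Among the summands $\scrO(-\beta(\alpha\spcheck))$ of
$\frak u(\widetilde\eta)$, the one with $\beta=\alpha$ has degree $-2$ and all
others have degree at least $-1$. Thus $H^1(\Pee^1;\frak u^k(\widetilde\eta))$
is a line for $k=1$ and is zero for $k>1$. Let $\ell$ be the composition
$$\mathcal A_C\to H^1(C;\frak u^1(\eta_0))\to
H^1(\Pee^1;\frak u^1(\widetilde\eta))=H^1(\Pee^1;\scrO(-2))\cong\Cee.$$
The second arrow is onto, since a bundle $\mathcal V$ on $C$ has finite
colength in $\iota_*\iota^*\mathcal V$. So $\ell$ is a nonzero linear form of
weight one. Put $\mathbb S=\ell^{-1}(1)\cong\Aff^r$.

\begin{lemma}\label{normalization}
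The universal $G$-bundle on $C\times\mathbb S$ becomes trivial on
$\Pee^1\times\mathbb S$. If $\ell(v)=0$, then the corresponding bundle satisfies
$H^1(\Pee^1;\ad\iota^*\xi)\neq0$, and so $\iota^*\xi$ is nontrivial.
\end{lemma}
\begin{proof}
Let $B'$ be affine. The terms of degree $k>1$ in the central filtration of
$U(\widetilde\eta)$ have no $H^1$ on $\Pee^1\times B'$. A
$U(\widetilde\eta)$-torsor there is consequently determined by its class in
$H^1(\Pee^1\times B';\frak u^1(\widetilde\eta))$. Take $B'=\ell^{-1}(c)$. The
pullback of the universal family is then isomorphic to the constant family
induced, through the homomorphism $SL_2\to G$ attached to $\alpha$, by the
extension
$$0\to\scrO(-1)\to E_c\to\scrO(1)\to0$$
with class $c$. For $c=1$ the bundle $E_c$ is trivial. For $c=0$ the extension
splits, and the induced adjoint bundle has a summand $\scrO(-2)$.
\end{proof}

\begin{corollary}\label{open}
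The subset $\WP_0$ is open in $\WP$. Its fiber at a singular curve is
$\{\ell\neq0\}\cong\mathbb S$.
\end{corollary}
\begin{proof}
The second statement follows from the lemma, as $\ell$ has weight one. It is
enough to prove the first for the family $\mathcal E$. The discriminant is the
image of the finite map $a\mapsto(-3a^2,2a^3)$. After this base change the
fibers are normalized simultaneously by $u\mapsto[u^2-2a,u^3-3au,1]$. The
condition $H^1(\Pee^1;\ad\iota^*\xi)\neq0$ is closed there by semicontinuity,
and finite maps are closed.
\end{proof}

If $\iota^*\xi$ is trivial, then $H^0(C;\ad\xi)$ is the centralizer in
$\frak g$ of the gluing datum, and so has dimension at least $r$. By
semicontinuity, $h^0(\ad\xi)\geq r$ throughout $\mathcal A_C$. Together with
Lemma~\ref{versal}, and Theorem~\ref{smooth} for smooth fibers, this completes
the proof of Part (i) of the Main Theorem.

\section{The relative moduli space}

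Let $B_0=\Aff^2$, with the origin removed if $G$ has type $E_8$. We first work
with the family $\mathcal E$ over $B_0$, and put
$Y=(\mathcal E\reg\otimes\Lambda)/W$. Both $\WP_0$ and $Y$ are normal
irreducible varieties. Quotients by finite groups commute with base change in
characteristic zero, so the fibers of $Y$ are $Y_C=(C\reg\otimes\Lambda)/W$.

Identify $C\reg$ with $\Pic^0C$ by $q\mapsto\scrO_C(q-p_0)$. A point
$h\in C\reg\otimes\Lambda$ is a homomorphism from the weight lattice
$\Lambda^*$ to $C\reg$, or equivalently an $H$-bundle of degree zero.

\subsection{The classifying map on a fiber}

For smooth $C$, we let $\Psi$ be the isomorphism of Theorem~\ref{smooth}. For
singular $C$, write $\Gamma=\frak g$ in the cuspidal case and $\Gamma=G$ in the
nodal case. Gluing identifies $C\reg\otimes\Lambda$ with $\frak h$ or $H$. Hence
$Y_C$ is the adjoint quotient of $\Gamma$, and is isomorphic to $\Aff^r$. A
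trivialization as in Lemma~\ref{normalization} turns the gluing data of the
universal family into a morphism $\theta\colon\mathbb S\to\Gamma$. We define
$\Psi\colon\mathbb S\to Y_C$ to be its composition with the adjoint quotient
map.

This does not depend on the trivialization. It does not depend on the
coordinate $t$ either, since a change of $t$ rescales or inverts the gluing
data for $G$ and for $H$ in the same way. We obtain a map of sets
$\Psi\colon\WP_0\to Y$ which respects isomorphisms of cubics and is a morphism
on each fiber. It has the following property:
\begin{itemize}
\item[$(*)$] If $h$ represents $\Psi(\xi)$ and $V$ is a $G$-module, then
$V(\xi)$ is an iterated extension of the line bundles $\scrO_C(h(\lambda)-p_0)$,
where $\lambda$ runs over the weights of $V$ with multiplicity.
\end{itemize}
For smooth $C$, this holds because passing to associated bundles preserves
semistability and S-equivalence. For singular $C$, conjugate the gluing datum
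into a Borel subalgebra or subgroup.

\begin{lemma}\label{finite}
For singular $C$, the morphism $\Psi\colon\mathbb S\to Y_C$ has finite fibers.
In particular it is dominant.
\end{lemma}
\begin{proof}
We claim that $m\colon G\times\mathbb S\to\Gamma$, $m(g,v)=\Ad(g)\theta(v)$, is
smooth. A tangent vector to $\Gamma$ at $\theta(v)$ defines a first order
deformation of the bundle $\xi$. Since $\mathbb S$ is transverse to the
$\Cee^*$-orbits, Lemma~\ref{versal} shows that this deformation is isomorphic to
one given by a tangent vector to $\mathbb S$. On the normalization both are
trivialized, so the isomorphism is an element of $G(\Cee[\epsilon]/\epsilon^2)$
reducing to the identity. It conjugates one gluing datum to the other. Thus
$dm$ is onto at $(1,v)$, and by equivariance it is onto everywhere.

Let $Q=HU_0$ be a Borel subgroup. The fiber of $\Gamma\to Y_C$ over a point $y$
is covered by the images of $G\times_Q(h+\frak u_0)$, respectively
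$G\times_QhU_0$, for the finitely many $h$ above $y$. It therefore has
codimension at least $r$. By smoothness, so does its preimage
$G\times\Psi^{-1}(y)$ under $m$. As $\dim\mathbb S=r$, the set $\Psi^{-1}(y)$ is
finite.
\end{proof}

\subsection{The classifying map in families}\label{classify}

\begin{lemma}\label{morphism}
The map $\Psi\colon\WP_0\to Y$ is a morphism.
\end{lemma}
\begin{proof}
For each fundamental representation $V$, assign to $h$ the divisor
$\sum_\lambda[h(\lambda)]$, the sum being over the weights of $V$. This defines
a morphism to a fiber product over $B_0$,
$$\tau\colon Y\to\prod_V\Sym^{\dim V}(\mathcal E\reg/B_0).$$
The weights in question include a basis of $\Lambda^*$. So the map from
$\mathcal E\reg\otimes\Lambda$ to the product of the ordinary fiber powers is a
closed embedding, and $\tau$ is finite.

The composition $\tau\circ\Psi$ is a morphism. Indeed, by $(*)$, the bundle
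$\mathcal V=V(\xi)\otimes\scrO_C(p_0)$ is an iterated extension of the
$\scrO_C(h(\lambda))$, each of which has $h^0=1$ and $h^1=0$. Thus the
evaluation map $H^0(C;\mathcal V)\otimes\scrO_C\to\mathcal V$ is triangular, and
its determinant has divisor $\sum_\lambda[h(\lambda)]$. Since $H^1(C;\mathcal
V)=0$, this determinant can be formed in the universal family over the preimage
of $\WP_0$ in $\mathcal A$. It cuts out a relative Cartier divisor contained in
the smooth locus. The resulting morphism to the symmetric power is
$\Cee^*$-invariant and descends to $\WP_0$.

Next, suppose that $h\colon\Lambda^*\to C\reg$ is injective and that $h'$ has
the same image under $\tau$. Then $h'$ maps each fundamental weight into
$h(\Lambda^*)$, so $h'=h\circ\phi$ for an endomorphism $\phi$ of $\Lambda^*$.
This $\phi$ permutes the weights of every fundamental representation. The
fundamental characters generate $\Cee[H]^W$, so the endomorphism of $H$ dual to
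$\phi$ sends every point into its own $W$-orbit. As $H$ is irreducible,
$\phi\in W$. Thus the class of $h$ is alone in its fiber of $\tau$.

In each $Y_C$, the classes of noninjective $h$ form a countable union of proper
closed subsets. It follows that $\tau$ is birational onto its image, so $Y$ is
the normalization of $\tau(Y)$. By Theorem~\ref{smooth} and Lemma~\ref{finite},
$\Psi$ is dominant on every fiber. Hence $\tau\circ\Psi$ is a dominant morphism
from a normal variety to $\tau(Y)$, and lifts to a morphism
$\Psi'\colon\WP_0\to Y$. On each fiber over $B_0$, the morphisms $\Psi$ and
$\Psi'$ agree wherever $\Psi$ is represented by an injective $h$. This set is
dense in the fiber, so $\Psi=\Psi'$.
\end{proof}

\begin{theorem}\label{iso}
The morphism $\Psi\colon\WP_0\to Y$ is a $\Cee^*$-equivariant isomorphism.
\end{theorem}
\begin{proof}
It is bijective away from the discriminant, hence birational, and it has finite
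fibers by Lemma~\ref{finite}. By Zariski's main theorem it is an open
embedding. On a singular fiber it restricts to an open embedding
$\Aff^r\to\Aff^r$. The complement of an affine open subset of $\Aff^r$ is empty
or a hypersurface, and an equation for such a hypersurface would be a
nonconstant unit on the source. So $\Psi$ is onto. It is equivariant because it
respects isomorphisms of cubics.
\end{proof}

For a general fibration, pull $\Psi$ back along $B^*\to B_0$ and descend it to
$B$. With Corollary~\ref{open}, this proves Part (ii). On a singular fiber,
$\theta\circ\Psi^{-1}\colon Y_C\to\Gamma$ is a section of the adjoint quotient.
Its values have centralizers of dimension $h^0(\ad\xi)=r$, which proves Part
(iii).

\subsection{The Casimir weights}

It remains to prove Part (iv). Assume that $G$ does not have type $E_8$, so that
$B_0=\Aff^2$. By the graded Nakayama lemma, an equivariant vector bundle on
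$\Aff^2$ is the product of $\Aff^2$ with its fiber at the origin.

The bundles $\mathcal W_{n_i}$ on $\mathcal E$ are $\Cee^*$-equivariant by
functoriality, and each determinant is $\scrO(\sigma)$ twisted by a character.
Let $T\to\Cee^*$ be the connected cover of degree $\prod n_i$. We can remove
these twists by tensoring the $\mathcal W_{n_i}$ with characters of $T$. This
gives a $T$-equivariant model $\eta$ on all of $\mathcal E$. By
Proposition~\ref{normalform},
$$\mathcal A\cong\Aff^2\times\mathcal A_C$$
equivariantly, where $C$ is the cuspidal fiber and $\mathcal A_C$ is a linear
representation of $T\times\Cee^*$. The second factor acts with weights
$g_0,\dots,g_r$.

Since $T$ acts on the normalization of $C$, the linear form $\ell$ is an
eigenvector for $T$. It has weight one for the second factor. We may therefore
twist the action of $T$ by a homomorphism to that factor so that $\ell$ becomes
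$T$-invariant. This does not alter the action on $\WP$. Complete $\ell$ to a
system of eigencoordinates on $\mathcal A_C$, and let $1,\chi_1,\dots,\chi_r$ be
the characters of $T$ on the coordinate lines. Then $\mathbb S=\{\ell=1\}$ is
the linear representation $\chi_1\oplus\cdots\oplus\chi_r$.

Let $\kappa$ be the character by which $\Cee^*$, and hence $T$, acts on the
tangent line to $C$ at $p_0$. The group $C\reg$ is additive, so it is
equivariantly isomorphic to this line. By Chevalley's theorem,
$$Y_C=(C\reg\otimes\Lambda)/W\cong\kappa^{d_1}\oplus\cdots\oplus\kappa^{d_r}.$$
As $\kappa(\mu)=\mu^{-1}$ is nontrivial, the origin is the only fixed point of
$Y_C$. The equivariant isomorphism $\Psi\colon\mathbb S\to Y_C$ thus preserves
origins. Comparing tangent spaces there gives $\chi_i=\kappa^{d_i}$, after
reordering the $d_i$.

Consequently $\WP\to\Aff^2$ is, $\Cee^*$-equivariantly, the weighted projective
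bundle of $\Aff^2\times(1\oplus\kappa^{d_1}\oplus\cdots\oplus\kappa^{d_r})$, with
weights $1,g_1,\dots,g_r$. The equivariant line bundle $\Aff^2\times\kappa$ is
the normal bundle of $\sigma$. When we pull back to $B^*$ and descend to $B$, it
becomes $\mathcal L^{-1}$, and the direct sum becomes
$\scrO_B\oplus\mathcal L^{-d_1}\oplus\cdots\oplus\mathcal L^{-d_r}$. This proves
Part (iv), and with it the Main Theorem. \qed

\end{document}
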